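\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\par\noindent{\bf Proof:\/}}{\hfill$\square$\vskip .3cm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Positivity of the Euler characteristic for minimal fourfolds of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A projective manifold with a generically finite map to an abelian variety satisfies $\chi(\omega)\geq 0$. Koll\'ar expected a strict inequality for varieties of general type. Ein and Lazarsfeld found a counterexample, whose minimal model is not Gorenstein. We prove that in dimension at most four the strict inequality holds whenever there is a Gorenstein minimal model, and in particular for smooth minimal varieties; this was known up to dimension three. We prove the same in every dimension when the map is surjective and its branch divisor has normal crossings. It follows that every real closed 1-form on the smooth varieties in question has a zero.
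\end{abstract}

\tableofcontents

\section{Introduction}

A complex projective manifold $X$ has maximal Albanese dimension if it maps to an abelian variety with finite general fibres over the image. By the generic vanishing theorem of M. Green and R. Lazarsfeld \cite{gl}, such a manifold has $\chi(\omega_X)\geq 0$. J. Koll\'ar \cite{kol} conjectured that the inequality is strict when $X$ is of general type.

L. Ein and R. Lazarsfeld \cite{el} disproved the conjecture. They divided a product of three bielliptic curves by the diagonal involution and found that $\chi(\omega)$ vanishes. Varieties of this kind were studied by J.A. Chen, O. Debarre and Z. Jiang \cite{cdj}, who classified the three-dimensional ones, and then by Chen and Jiang \cite{cj}.

The quotient of Ein and Lazarsfeld has an ample canonical divisor, but this divisor is not Cartier. In dimension three this is forced, because Y. Miyaoka's inequality \cite{miy} gives $K^3\leq 72\chi(\omega)$ on a Gorenstein minimal threefold of general type. It is therefore natural to ask whether Koll\'ar's statement is true for all varieties with a Gorenstein minimal model, or at least with a smooth one. In higher dimension Miyaoka's inequality does not control $\chi(\omega)$, and as far as we know the question was open from dimension four on.

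The main result of this work, Theorem \ref{main}, answers the question positively in dimension four. In arbitrary dimension we obtain a positive answer when the map to the abelian variety is surjective and branched along a normal crossing divisor (Theorem \ref{nc}). We do not settle the general case in dimension five and above. The two missing steps are described after the proof of Theorem \ref{main}.

The proof treats a canonical form on $X$ as a multi-valued form on the abelian variety. If $\chi(\omega_X)=0$, the decomposition theorem of Chen and Jiang implies that each irreducible piece of the monodromy is unbranched in the direction of some abelian subvariety. We deduce that all local canonical forms vanish on an entire fibre. When the canonical divisor is Cartier this contradicts Y. Kawamata's non-vanishing theorem on surfaces, provided that the fibre contains a suitable log canonical centre of dimension at most two. In dimension four we produce such a centre by studying configurations of points in $\PP^3$.

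The last section contains an application to closed 1-forms. M. Corr\^ea, J. Koll\'ar, S. Schreieder and B. Wang \cite{cksw} asked whether a variety of general type can carry a real closed 1-form without zeros. This cannot happen for the smooth minimal varieties covered by our theorems.

\section{Reduction to a branched covering}

We work over $\C$.

\begin{defi}
An admissible pair $(X,a)$ consists of a projective variety $X$ of dimension $n>0$ with canonical singularities, such that $K_X$ is Cartier, nef and big, and of a morphism $a:X\to A$ to an abelian variety that is generically finite onto its image.
\end{defi}

The direct image of the canonical sheaf is described by the following result. It is stated for smooth varieties, and it applies to $X$ through a resolution.

\begin{thm}[\cite{cj}, see also \cite{pps}]\label{decomposition}
There is an isomorphism
$$
a_*\omega_X\simeq\bigoplus_i p_i^*F_i\otimes Q_i,
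$$
where the $p_i:A\to A/T_i$ are quotients by abelian subvarieties, the $F_i$ are non-zero M-regular sheaves and the $Q_i$ are torsion line bundles.
\end{thm}

The higher direct images of $\omega_X$ vanish, and a non-zero M-regular sheaf has positive Euler characteristic. Hence $\chi(\omega_X)\geq 0$, with equality exactly when all the $T_i$ are non-zero.

\begin{lemma}\label{reduction}
If an admissible pair of dimension $n$ has $\chi(\omega_X)=0$, then there is an admissible pair of dimension at most $n$ with $\chi(\omega_X)=0$, with $K_X$ ample and with $a$ surjective.
\end{lemma}
\begin{proof}
By the base point free theorem, $K_X$ is the pull-back of an ample Cartier divisor on the canonical model. This model has rational singularities, so $a$ factors through it. We may thus assume that $K_X$ is ample.

Every summand in Theorem \ref{decomposition} has support $a(X)$. Hence $a(X)$ is invariant under $A'=\sum T_i\neq 0$. Let $F$ be the preimage of a general translate of $A'$ contained in $a(X)$. It has canonical singularities, and $K_F=K_X|_F$ is ample and Cartier. By generic base change, $a_*\omega_F$ is the restriction of $a_*\omega_X$ to the translate. Each restricted summand is, up to a torsion twist, pulled back along a fibration with fibre $T_i$. So $\chi(\omega_F)=0$. Since no component of $F$ has negative Euler characteristic, any component will do.
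\end{proof}

From now on $K_X$ is ample and $a$ is surjective, unless a statement says otherwise. We write the Stein factorization as
$$
X\stackrel{\nu}{\longrightarrow}Y\stackrel{\pi}{\longrightarrow}A.
$$
The branch divisor of $a$ is by definition that of the finite map $\pi$; it does not change on passing to the canonical model. A ramification divisor is a prime divisor of $Y$ along which $\pi$ is ramified.

The next definition applies to $\pi$ and also to the germ of $\pi$ at a point of $Y$. In both cases the monodromy group acts transitively on the set $\Lambda$ of sheets. We often use the following consequence: a normal subgroup that fixes one sheet fixes all of them.

\begin{defi}
A constituent is an irreducible subrepresentation $V\subset\C^\Lambda$ of the monodromy group. Its support $\supp V$ is the set of components of the branch divisor whose meridians act non-trivially on $V$.
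\end{defi}

\begin{lemma}\label{product}
Given two supports $S$ and $S'$, there is a support containing their symmetric difference $S\triangle S'$. Any two branch components lie in a common support.
\end{lemma}
\begin{proof}
Let $V$ and $V'$ be constituents with supports $S$ and $S'$. By transitivity, each of them contains a function that is non-zero at a given sheet. So the pointwise products span a non-zero quotient of $V\otimes V'$ inside $\C^\Lambda$. Let $V''$ be a constituent of this span.

The meridians of a component $B$ generate a normal subgroup $I$. On an irreducible representation, $I$ either acts trivially or has no invariant vector. If $B\in S\triangle S'$, then $I$ has no invariant vector in $V\otimes V'$, so $B\in\supp V''$.

Every branch component lies in some support. Given two components, choose a support for each. If neither support contains both, apply the first statement.
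\end{proof}

\begin{prop}\label{invariance}
{\rm (i)} For every non-zero abelian subvariety $T\subset A$, some branch component is not $T$-invariant.

\noindent
{\rm (ii)} If $\chi(\omega_X)=0$, then for every constituent $V$ of $\pi$ there is a non-zero simple abelian subvariety $T$ such that all the components in $\supp V$ are $T$-invariant.
\end{prop}
\begin{proof}
If (i) failed, the vector fields in $\Lie T$ would lift to $Y$. This is impossible, since $Y$ is birational to a variety of general type.

For (ii), let $F\subset\pi_*\OO_Y$ be the isotypic summand of type $V$. Duality for finite maps identifies $(a_*\omega_X)^\vee$ with $\pi_*\OO_Y$ outside codimension two, and hence everywhere, as both sheaves are reflexive. So for some $i$ the projection $(p_i^*F_i\otimes Q_i)^\vee\to F$ is non-zero.

Restrict it to a general translate $T_i+b$. We obtain a non-zero section of $\pi^*Q_i$ on the compact variety $\pi^{-1}(T_i+b)$, and the section belongs to $F$. Since $Q_i$ is torsion, the section is flat. Its values on the sheets form a non-zero vector of isotypic type $V$, fixed by every meridian that lies in $T_i+b$.

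These meridians generate a normal subgroup $N$ of the monodromy group. Indeed, the fundamental group of the general fibre of the complement of the branch divisor over $A/T_i$ has normal image, and the meridians generate the part of it that dies in $\pi_1(A)$. Therefore $N$ acts trivially on $V$. A branch component that is not $T_i$-invariant dominates $A/T_i$, so it has a meridian in $N$ and does not lie in $\supp V$. Take for $T$ any non-zero simple abelian subvariety of $T_i$.
\end{proof}

\section{Positivity for special branch divisors}

\subsection{Local vanishing}

Let $y\in Y$ and $b=\pi(y)$. We denote by $M(y)$ the set of irreducible germs of divisors at $b$ along which the germ of $\pi$ at $y$ is ramified. The constituents of this germ are called local constituents. Their supports are subsets of $M(y)$.

\begin{defi}\label{degenerate}
The point $y$ is degenerate if for every local constituent $V$ there is a holomorphic vector field $\partial$, non-zero at $b$, with these properties:

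\noindent
$\bullet$ Each member of $M(y)$ is either $\partial$-invariant or does not contain the integral curve of $\partial$ through $b$. In the second case we call it transverse.

\noindent
$\bullet$ Some member of $M(y)$ is transverse, and no member of $\supp V$ is.
\end{defi}

\begin{prop}\label{vanishing}
If $y$ is degenerate, every section of the line bundle $\omega_X$ defined near $\nu^{-1}(y)$ vanishes at every point of $\nu^{-1}(y)$.
\end{prop}
\begin{proof}
Write the section as $\theta=h\,a^*\Omega$, with $\Omega$ a constant volume form, and regard $h$ as a function on the sheets. The isotypic components of $h$ are linear combinations of the branches of $h$, with locally constant coefficients. The corresponding forms are square integrable, so they are again sections of $\omega_X$. We may therefore assume that $h$ is isotypic, of type $V$. Suppose that $\theta$ does not vanish at a point $x\in\nu^{-1}(y)$.

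Take $\partial$ as in Definition \ref{degenerate}, and choose coordinates $(w,t)$ centred at $b$ in which $\partial=\partial/\partial t$. Divide the set of sheets by the normal subgroup generated by the meridians of the transverse members. The resulting normal covering is branched only along $\partial$-invariant divisors. It is thus a product $Z\times\Delta$, where $\Delta$ is a disc with coordinate $t$.

The subgroup acts trivially on $V$, so $\theta$ descends to this covering. Being square integrable, it is holomorphic on $\wt Z\times\Delta$, where $\wt Z$ is a resolution of $Z$. The contraction $\iota_\partial\theta$ is then holomorphic on $\wt Z\times\Delta$ too. The map from $X$ to $\wt Z\times\Delta$ is defined outside codimension two, so $\iota_\partial\theta$ is holomorphic on the smooth locus of $X$ near $x$. Since $\theta$ generates $\omega_X$ there, $\partial$ lifts to a holomorphic vector field on that smooth locus. By normality the lift extends over $x$.

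Its flow is defined near $x$ for complex times of modulus less than some $\ve$. Shrink $\Delta$ to radius less than $\ve/2$. Choose $\Delta$, and then a small polydisc $W$ in the variables $w$, so that no transverse member meets $W\times\partial\Delta$. The orbit of a general point close to $x$ is a holomorphic section of the covering over a general disc $\{w\}\times\Delta$. Hence the loops in this disc that avoid the branch divisor fix one sheet.

These loops form a normal subgroup of the local monodromy group, so they fix all the sheets. They include a meridian of each transverse member of $M(y)$. This contradicts the definition of $M(y)$.
\end{proof}

\subsection{Brief digression on effective non-vanishing}

We need three known results on log canonical centres.

\begin{thm}\label{known}
Let $(X,\Theta)$ be a projective log canonical pair, with $\Theta$ an effective $\Q$-divisor. Let $Z$ be a minimal log canonical centre, and let $L$ be a Cartier divisor such that $L-(K_X+\Theta)$ is ample.

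\noindent
{\rm (i)} The restriction $H^0(X,L)\to H^0(Z,L|_Z)$ is onto {\rm \cite{fuj}}.

\noindent
{\rm (ii)} $Z$ is normal, and $(K_X+\Theta)|_Z\sim_\Q K_Z+\Theta_Z$ for a klt pair $(Z,\Theta_Z)$ {\rm \cite{fg}}.

\noindent
{\rm (iii)} If $(Z,\Theta_Z)$ is a projective klt pair of dimension at most two, and $D$ is a nef Cartier divisor with $D-(K_Z+\Theta_Z)$ ample, then $H^0(Z,D)\neq 0$ {\rm \cite{kaw}}.
\end{thm}

The conjecture of Ambro and Kawamata \cite{amb,kaw} predicts that (iii) holds in every dimension.

\begin{prop}\label{nonvanishing}
Let $\mathfrak a\subset\OO_Y$ be an ideal with cosupport $\{y\}$, and let $\lambda$ be the log canonical threshold of $\mathfrak a\OO_X$ on $X$. If all the log canonical centres of $(X,\mathfrak a^\lambda)$ have dimension at most two, then $y$ is not degenerate. In particular, $y$ is not degenerate if $\dim\nu^{-1}(y)\leq 2$.
\end{prop}
\begin{proof}
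Since $\nu$ is birational, there are an ample divisor $H$ on $Y$ and an effective divisor $\Gamma\sim\nu^*H-K_X$. For small rational $\ve>0$ the pair $(X,\ve\Gamma)$ is klt. Let $\lambda_\ve$ be the threshold of $\mathfrak a$ with respect to it.

Fix a common log resolution of $X$, $\Gamma$ and $\mathfrak a$. For small $\ve$, each of its divisors that computes $\lambda_\ve$ also computes $\lambda$. So the log canonical centres of $(X,\ve\Gamma+\mathfrak a^{\lambda_\ve})$ are among those of $(X,\mathfrak a^\lambda)$.

Replace $\mathfrak a^{\lambda_\ve}$ by $\lambda_\ve$ times the average of many general divisors defined by sections of $\mathfrak a\otimes\OO_Y(kH)$, with $k$ large. This gives a log canonical pair $(X,\Theta)$ with the same centres, and
$$
\Theta\sim_\Q-\ve K_X+c\,\nu^*H
$$
for some $c$. For an integer $m>c$ put $L=K_X+m\nu^*H$. Then $L$ is ample and Cartier, and $L-(K_X+\Theta)$ is ample.

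A minimal centre $Z$ lies in $\nu^{-1}(y)$ and has dimension at most two. By Theorem \ref{known}, some section of $L$ does not vanish identically on $Z$. After trivializing $H$ near $y$, we conclude by Proposition \ref{vanishing}.
\end{proof}

\subsection{A common point of ramification}

Assume that $\chi(\omega_X)=0$. For each constituent of $\pi$ choose an abelian subvariety as in Proposition \ref{invariance}(ii). Let $\mathcal T$ be the finite family so obtained. For $T\in\mathcal T$, let $\Sigma_T\subset Y$ be the union of the ramification divisors whose image is not $T$-invariant. Put
$$
\Sigma=\bigcap_{T\in\mathcal T}\Sigma_T.
$$

\begin{lemma}\label{chain}
Let $D_1,\dots,D_r$ be ramification divisors. Let $S_0=Y$, and let $S_i$ be an irreducible component of $S_{i-1}\cap D_i$. If $S_r\not\subset\Sigma_T$, then all the $\pi(D_i)$ are $T$-invariant, and $S_r\cap\Sigma_T$ is non-empty, of dimension at least $\dim S_r-\dim T$. In particular $\Sigma\neq\emptyset$.
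\end{lemma}
\begin{proof}
The first assertion holds because no $D_i$ is contained in $\Sigma_T$. The vector fields in $\Lie T$ lift to $Y\setminus\Sigma_T$. Their local flows preserve every $D_i$, and hence every $S_i$.

By Proposition \ref{invariance}(i), $\Sigma_T$ has a component dominating $A/T$. This component maps onto the Stein factorization of $Y\to A/T$. So $\Sigma_T$ meets every connected component $\Phi$ of every fibre of $Y\to A/T$.

Take $s\in S_r\setminus\Sigma_T$, and let $\Phi$ pass through $s$. The connected component of $\Phi\setminus\Sigma_T$ through $s$ is an orbit of the local flows, so it lies in $S_r$. Its closure meets $\Sigma_T$, because $\Phi$ is connected. Thus $S_r\cap\Sigma_T$ and $S_r$ have the same image in $A/T$, which proves the estimate.

Starting from $S_0$ and treating the members of $\mathcal T$ one at a time, we reach a non-empty subset of $\Sigma$.
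\end{proof}

\begin{lemma}\label{missing}
Let $y\in\Sigma$, and let $V$ be a local constituent at $y$. There is $T\in\mathcal T$ such that all the members of $\supp V$ are $T$-invariant, while some member of $M(y)$ is not.
\end{lemma}
\begin{proof}
The representation $V$ occurs in the restriction of a constituent of $\pi$. Take the corresponding $T$, and use that $y\in\Sigma_T$.
\end{proof}

\subsection{Normal crossings and abelian divisors}

\begin{thm}\label{nc}
Let $(X,a)$ be an admissible pair of any dimension. If $a$ is surjective and its branch divisor has normal crossings, then $\chi(\omega_X)>0$.
\end{thm}
\begin{proof}
Pass to the canonical model and assume that $\chi(\omega_X)=0$. Take $y\in\Sigma$, and choose coordinates $t_i$ in which the members of $M(y)$ are coordinate hyperplanes. By Lemma \ref{missing}, the support of each local constituent omits some member $\{t_i=0\}$. The field $\partial/\partial t_i$ shows that $y$ is degenerate.

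On the other hand, the germ of $Y$ at $y$ is analytically isomorphic to the germ of an affine toric variety at a point of its closed orbit. Since $X$ has canonical singularities and $K_X$ is $\nu$-ample, $X$ is the relative canonical model of any resolution of $Y$. Over the germ it is therefore toric. A relatively ample Cartier divisor on a toric variety is relatively generated by its sections. This contradicts Proposition \ref{vanishing}.
\end{proof}

By an abelian divisor we mean a translate of an abelian subvariety of codimension one. If all the branch components are abelian divisors, the members of $M(y)$ are hyperplanes in linear coordinates centred at $\pi(y)$. The rank of a set of hyperplanes is the codimension of their intersection. In this situation we call $y$ {\it deficient} if every local support has smaller rank than $M(y)$.

\begin{lemma}\label{deficient}
Assume that all the branch components are abelian divisors. Then every deficient point is degenerate. If $\chi(\omega_X)=0$, every point of $\Sigma$ is deficient.
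\end{lemma}
\begin{proof}
Given a local constituent $V$ at a deficient point $y$, choose a constant vector field tangent to all the members of $\supp V$ but not to all those of $M(y)$. It satisfies Definition \ref{degenerate}. The second statement is Lemma \ref{missing}.
\end{proof}

\begin{cor}\label{linear}
Let $(X,a)$ be an admissible pair of any dimension. Assume that $a$ is surjective, that its branch components are abelian divisors and that its fibres have dimension at most two. Then $\chi(\omega_X)>0$.
\end{cor}
\begin{proof}
Pass to the canonical model. If $\chi(\omega_X)=0$, Lemmas \ref{chain} and \ref{deficient} give a degenerate point. This contradicts Proposition \ref{nonvanishing}.
\end{proof}

The conjecture of Ambro and Kawamata would remove the hypothesis on the fibres from this corollary.

\section{Positivity for fourfolds}

\subsection{Configurations of points}

In dimension four, a set of hyperplanes through a point is a configuration of points in $\PP^3$. Five points of $\PP^3$ are in general position if any four of them span.

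\begin{lemma}\label{configurations}
Let $M\subset\PP^3$ be a finite spanning set. Let $\mathcal S$ be a family of non-spanning subsets of $M$ with the two properties of Lemma \ref{product}: any two points lie in a common member, and the symmetric difference of two members lies in a member. Then one of the following holds.

\noindent
{\rm (a)} All the points of $M$ but one lie in a plane.

\noindent
{\rm (b)} $M$ is contained in three non-coplanar lines through a point $z$, and each of the lines contains at least two points of $M\setminus\{z\}$.
\end{lemma}
\begin{proof}
We first exclude two subconfigurations.

{\it Five points in general position.} A member of $\mathcal S$ contains at most three of them. If some member contains three, take a member containing the other two. If none contains three, take members containing two disjoint pairs. In both cases the symmetric difference contains four of the five points, which is impossible.

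{\it Triples $P$ and $P'$ on two skew lines.} No member contains two points of each triple. Suppose that a member $S$ contains two points of $P$ and a point $q\in P'$. Take a member $S'\supset P'\setminus\{q\}$. Either $S'$ or $S\triangle S'$ contains $P'$, so some member $S''$ contains $P'$. It omits two points of $P$. A member containing those two points contains at most one point of $P'$, so its symmetric difference with $S''$ has two points in each triple. This is impossible. Therefore a member with two points in one triple misses the other triple. But then a member containing a pair in $P$ and a member containing a pair in $P'$ have a spanning symmetric difference.

Assume now that (a) fails. Then every point of $M$ lies in a minimal dependent subset. Such a subset has three or four points, by the first exclusion. If all of them have three points, then $M$ is covered by lines with at least three points each. No two of these lines are coplanar, since otherwise they would contain a minimal dependent set of four points. As $M$ spans, we get two skew lines, against the second exclusion.

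Hence $M$ has four points $p_1,\dots,p_4$ in a plane $\Pi$, no three of them collinear. It also has two points $u,v$ outside $\Pi$. Let $z$ be the point where the line $uv$ meets $\Pi$. We use repeatedly the following remark: a triangle and two points outside its plane are in general position, unless the line through the two points meets a side of the triangle. So $z$ lies on a side of each of the four triangles formed by the $p_i$. After renumbering, $z=p_1p_2\cap p_3p_4$. We obtain three non-coplanar lines $L_1,L_2,L_3$ through $z$, with points $u_i,v_i\in L_i\cap M$ different from $z$.

Suppose that $q\in M$ lies on none of these lines. Below, $c_i$ denotes one of $u_i,v_i$.

If $q$ is in the plane of $L_1$ and $L_2$, choose $c_1,c_2$ not collinear with $q$. Then $z$ is on no side of the triangle $qc_1c_2$. So $q,c_1,c_2,u_3,v_3$ are in general position. The other two planes are treated in the same way.

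If $q$ is in none of the three planes, the plane $qc_2c_3$ meets $L_1$ at a point different from $z$ and on no side of the triangle $qc_2c_3$. An affine coordinate of this point on $L_1\setminus\{z\}$ has the form $f(c_2)+g(c_3)$, with $f$ and $g$ injective. It takes at least three values, so for some choice the point differs from $u_1$ and $v_1$. Then $q,c_2,c_3,u_1,v_1$ are in general position.

Both cases are excluded, and (b) follows.
\end{proof}

\subsection{Contracted divisors}

When the fibre over $y$ contains a divisor, Proposition \ref{nonvanishing} requires a careful choice of the ideal. The next lemma provides one in case (a).

\begin{lemma}\label{threshold}
Let $n=4$. Assume that, in coordinates $(w,t)$ centred at $\pi(y)$, the set $M(y)$ consists of $\{t=0\}$ and of divisors that do not depend on $t$. Then $y$ is not degenerate.
\end{lemma}
\begin{proof}
The meridian of $\{t=0\}$ is central in the local monodromy group, so all its cycles have the same length $e$. After the base change $t=s^e$ and normalization, the germ of $Y$ becomes a product $Z\times\Delta$, where $s$ is the coordinate on $\Delta$. Let $\wt Z$ be a resolution of $Z$.

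We claim that every prime divisor $E\subset\nu^{-1}(y)$ of $X$ satisfies
\begin{equation}\label{order}
\ord_E t<e.
\end{equation}
Choose a section $\sigma$ of some $\omega_X^{\otimes m}$ that does not vanish along $E$. Its pull-back to $\wt Z\times\Delta$ is holomorphic where $s\neq0$, because the base change is \'etale there and $X$ has canonical singularities. The pull-back is also holomorphic at the general points of $\{s=0\}$, where the map to $X$ is defined. So it is holomorphic everywhere.

Let $E'$ be a divisor over $\wt Z\times\Delta$ lying above $E$, with ramification index $r$. The pull-back of $\sigma$ vanishes to order exactly $m(r-1)$ along $E'$. Therefore the log discrepancy of $E'$ with respect to $\wt Z\times\Delta$ is at most $r$. The divisor $\{s=0\}$ is smooth, and $E'$ is not one of its components. So this log discrepancy is strictly larger than $\ord_{E'}s=(r/e)\ord_Et$. This proves (\ref{order}).

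Next, take a resolution of $X$ on which the strict transform of a ramification divisor over $\{t=0\}$ is smooth and has a point over $y$. At that point choose coordinates, the first of which defines this divisor. Let $v$ be the monomial valuation with weights $(k,1,1,1)$. Its log discrepancy with respect to $X$ is $A_X(v)=k+O(1)$, and $v(t)\geq ek$. By (\ref{order}), for large $k$ we have
$$
\frac{A_X(v)}{v(t)}<\frac1{\ord_Et}
$$
for each of the finitely many divisors $E$ in the fibre.

Put $\mathfrak a=(t)+\mathfrak m_y^N$, with $N$ so large that $v(\mathfrak a)=v(t)$. This ideal has finite colength, so it is algebraic. Its threshold $\lambda$ is at most $A_X(v)/v(t)$. Hence $\lambda\ord_E\mathfrak a<1$ for every $E$, and no divisor of $X$ is a log canonical centre of $(X,\mathfrak a^\lambda)$. All the centres have dimension at most two, and Proposition \ref{nonvanishing} applies.
\end{proof}

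\subsection{Global positivity}

\begin{thm}\label{main}
Let $X$ be a projective variety of dimension at most four with canonical singularities, such that $K_X$ is Cartier, nef and big. If $X$ has a morphism to an abelian variety that is generically finite onto its image, then $\chi(\omega_X)>0$.
\end{thm}
\begin{proof}
Assume that $\chi(\omega_X)=0$. By Lemma \ref{reduction} we may take $K_X$ ample and $a$ surjective. For a branch component $B$, let $A_B$ be the largest abelian subvariety that preserves it.

\begin{lemma}\label{stabilizer}
Every branch component $B$ has $\dim A_B\geq 2$. If $B$ contains a translate of an abelian subvariety $T$, then $B$ is $T$-invariant.
\end{lemma}
\begin{proof}
By Lemma \ref{product} and Proposition \ref{invariance}(ii), $A_B\cap A_{B'}$ has positive dimension for any two components $B$ and $B'$. In particular $A_B\neq0$. By Proposition \ref{invariance}(i) we can choose $B'$ not invariant under $A_B$. Hence $\dim A_B\geq2$.

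Since $n\leq4$, the component $B$ is the preimage of a point of an elliptic curve or of an irreducible curve in an abelian surface. If $B$ contains a translate of $T\not\subset A_B$, we are in the second case and the curve is a translate of the image of $T$. Then $B$ is $T$-invariant, a contradiction.
\end{proof}

The branch divisor is not empty, so the lemma forces $n\geq3$. If $n=3$, all the branch components are abelian divisors and Corollary \ref{linear} gives a contradiction. So $n=4$.

The exceptional locus of $\nu$ has dimension at most three, and thus only finitely many fibres have dimension three. By Proposition \ref{nonvanishing},
\begin{equation}\label{finite}
\mbox{$Y$ has only finitely many degenerate points.}
\end{equation}

{\it All the branch components are abelian divisors.} To see this, note first that every $y\in\Sigma$ is degenerate. Indeed, given a local constituent, take $T$ as in Lemma \ref{missing}. By Lemma \ref{stabilizer}, no non-invariant member of $M(y)$ contains the germ of $T+\pi(y)$. So a general $\partial\in\Lie T$ satisfies Definition \ref{degenerate}.

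Suppose that some component $B$ has $\dim A_B=2$. Start the chain of Lemma \ref{chain} with a ramification divisor $S_1=D_1$ over $B$. Every $T\in\mathcal T$ with $S_1\not\subset\Sigma_T$ lies in $A_B$. At each step we choose a component of largest dimension.

If $A_B$ is simple, there is at most one such $T$, and one step lowers the dimension by at most two. Otherwise these $T$ are elliptic curves. The first step then lowers the dimension by at most one, and uses a divisor $D_2$ for which $A_B\cap A_{\pi(D_2)}$ has dimension at most one. At most one more step is needed, and it lowers the dimension by at most one. In either case $\dim\Sigma\geq1$, against (\ref{finite}).

{\it A point $y$ is not deficient if $M(y)$ has rank at most three.} At such a point the covering is a product with a disc. If $y$ were deficient, it would lie on a curve of deficient points. This contradicts Lemma \ref{deficient} and (\ref{finite}).

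Now fix $y\in\Sigma$. It is deficient, so $M=M(y)$ has rank four and no local support spans. Apply Lemma \ref{configurations} to $M$ and the family of local supports. In case (a), Lemma \ref{threshold} says that $y$ is not degenerate, against Lemma \ref{deficient}. It remains to exclude case (b).

In case (b) there are linear coordinates $z,x_1,x_2,x_3$ such that each member of $M$ is $\{z=0\}$ or has the form $\{x_i=cz\}$. For each $i$ at least two values of $c$ occur. Choose one member $B_i=\{x_i=c_iz\}$ for each $i$. We claim that $\{B_1,B_2,B_3\}$ is a local support.

In the coordinates $z,x_1/z,x_2/z,x_3/z$, the complement of $\{z=0\}$ and of the members of $M$ is the product of $\C^*$ and three punctured affine lines. Its fundamental group is a direct product, and it maps onto the local monodromy group. Let $g_i$ be a meridian of $B_i$ in the $i$-th punctured line.

Fix a sheet. The normal subgroup generated by $g_i$ acts non-trivially, so it moves this sheet. Hence some conjugate of $g_i$ by an element of the $i$-th factor moves it. The three conjugations can be performed simultaneously. It follows that some sheet is moved by each of $g_1,g_2,g_3$.

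Thus there is a point $y'$ near $y$, over the line $B_1\cap B_2\cap B_3$, with $M(y')=\{B_1,B_2,B_3\}$. This point is not deficient, so one of its local constituents is ramified along all three $B_i$. That constituent occurs in the restriction of a local constituent at $y$, whose support therefore contains $B_1,B_2,B_3$. The support does not span, and adding any other member of $M$ to the $B_i$ gives a spanning set. This proves the claim.

Finally choose members $B_i'=\{x_i=c_i'z\}$ with $c_i'\neq c_i$. Both $\{B_1,B_2,B_3\}$ and $\{B_1',B_2',B_3'\}$ are local supports. By Lemma \ref{product} some local support contains all six hyperplanes. It has rank four, and this contradiction ends the proof.
\end{proof}

The hypothesis that $K_X$ is Cartier cannot be weakened to $2K_X$ Cartier. The threefold of Ein and Lazarsfeld shows this in dimension three, and its product with a curve of genus two shows it in dimension four.

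Two steps of the proof do not extend to dimension five. A branch component may then contain a translate of $T$ without being $T$-invariant, so that Lemma \ref{stabilizer} is no longer available. We also do not know how to avoid log canonical centres of dimension three or more, where Theorem \ref{known}(iii) is conjectural.

\section{Closed 1-forms}

M. Popa and C. Schnell \cite{ps} proved that every holomorphic 1-form on a projective manifold of general type has a zero. For real closed 1-forms this does not follow formally, because a projective manifold can carry a real closed 1-form without zeros while all its holomorphic 1-forms have zeros \cite{cksw}. Our theorems give the real statement in the following cases.

\begin{cor}
Let $X$ be a projective manifold with $K_X$ nef and big, and let $a:X\to A$ be generically finite onto its image. Assume that $\dim X\leq4$, or that $a$ is surjective and its branch divisor has normal crossings. Then every real closed 1-form on $X$ has a zero. In particular, $X$ does not fibre smoothly over the circle.
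\end{cor}
\begin{proof}
We recall the known argument that a closed 1-form without zeros forces $\chi(\omega_X)=0$; compare \cite{kot}. By Tischler's theorem \cite{tis}, such a form gives a smooth fibration of $X$ over the circle. Pull back a unitary local system of rank one from the circle. For all but finitely many values of its holonomy, the Wang sequence shows that the pull-back has no cohomology.

Let $P$ be the associated flat line bundle. The Hodge decomposition with unitary coefficients gives $H^q(X,\omega_X\otimes P)=0$ for all $q$. Hence $\chi(\omega_X)=\chi(\omega_X\otimes P)=0$, against Theorem \ref{main} or Theorem \ref{nc}.
\end{proof}

\end{document}
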